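\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\BB}{\mathsf B}
\newcommand{\K}{\mathsf K}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
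\DeclareMathOperator{\rk}{rk}

\title{Graphical configuration spaces, Loop homology and Transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a finite graph $\Gamma$, let $\Conf_\Gamma(\R^d)$ be the space of maps from the vertices of $\Gamma$ to $\R^d$ that separate adjacent vertices. For even $d\ge4$, the ranks of its rational homotopy groups are encoded by the double Poincar\'e series of the Orlik--Solomon algebra of $\Gamma$. This series is rational for chordal graphs and for cycles.

We show that it can be transcendental, and even non-holonomic. We also show that these series encode the Hilbert series of a representation scheme of every finitely presented group. Finally, we prove the conjecture of Khoroshkin and Lyskov that the posets of weighted acyclic directions model the little disks contractad, in all dimensions and for all graphs.
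\end{abstract}
\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: from chordal graphs to arbitrary graphs}

Let $\Gamma$ be a finite simple graph. The \emph{graphical configuration space} $\Conf_\Gamma(\R^d)$ consists of the maps $V_\Gamma\to\R^d$ that take different values at the two ends of every edge. Complete graphs give the usual configuration spaces. Taken over all connected graphs, these spaces underlie Lyskov's little disks contractad $\mathcal D_d$ \cite{Ly}.

Khoroshkin and Lyskov \cite{KL} determined the rational homotopy groups for chordal graphs and, in the plane, for long cycles. They left the general case open and pointed out that even the ranks were not understood. They also proposed a model of $\mathcal D_d$ in posets, and established it for $d\le2$ and for chordal graphs.

For even $d$ the problem of ranks is algebraic. Let $\OS(\Gamma)$ be the Orlik--Solomon algebra, with generators of weight one. Define its \emph{strands}
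\[
P_s(\Gamma)=\sum_{j}\dim\Tor^{\OS(\Gamma)}_{j-s}(\Q,\Q)_j\;t^j,\qquad s\ge0,
\]
and its \emph{double Poincar\'e series} $\sum_sP_s(\Gamma)q^s$. For even $d\geq4$ the space $\Conf_\Gamma(\R^d)$ is simply connected and formal \cite{FY}, and its cohomology is $\OS(\Gamma)$ with generators placed in degree $d-1$. Hence
\begin{equation}\label{eq:loop}
\sum_k\dim H_k(\Omega\Conf_\Gamma(\R^d);\Q)\,q^k=\sum_{s\ge0}q^s\,P_s(\Gamma)\big|_{t=q^{d-2}}.
\end{equation}
By the Milnor--Moore theorem, this series carries the same information as the ranks of the rational homotopy groups.

The known results for graphs give rational functions. For a chordal graph, $P_0$ is the inverse of a polynomial and the other strands vanish. For cycles, rationality can be read off \cite[\S4.4]{KL}. For every graph, Lima-Filho and Schenck \cite{LS} expressed $P_0$ as a rational function determined by the numbers of cliques.

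Outside graphs the situation is different. Anick \cite{An} found the first finite complex whose loop space has an irrational Poincar\'e series. Roos \cite{Ro}, answering a question of Denham and Suciu \cite{DS}, found hyperplane arrangements for which the series is irrational. In his examples the irrationality is already present in $P_0$, so by \cite{LS} that mechanism cannot occur for graphs. To our knowledge, the graphic case has remained open.

\subsection{Outline of the main results}

A power series is \emph{holonomic} if it satisfies a nonzero linear differential equation with polynomial coefficients. Equivalently, its coefficients satisfy a linear recurrence with polynomial coefficients. Algebraic series are holonomic, and holonomic series are closed under sums and under multiplication by rational functions \cite{St80}.

\begin{maintheorem}{\rm (Theorem~\ref{thm:transc})}\label{A}
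There are a connected graph $\Gamma$ and an integer $s$ such that $P_s(\Gamma)$ is not holonomic. In particular, the double Poincar\'e series of $\OS(\Gamma)$ is transcendental.
\end{maintheorem}

By \eqref{eq:loop}, the coefficient of $t^j$ in $P_s(\Gamma)$ equals $\dim H_{(d-2)j+s}(\Omega\Conf_\Gamma(\R^d);\Q)$ for all even $d>j+s+2$. So these Betti numbers satisfy no linear recurrence in $j$ with polynomial coefficients, and the formulas for chordal graphs and cycles have no rational or algebraic extension to all graphs.

The next result shows how much a complete computation would have to include. Let $\mathbb U$ be the pro-unipotent group attached to the commutator subalgebra of the free Lie algebra on two generators of weight one. For a finitely presented group $\pi$, the coordinate ring of the affine scheme $\Hom(\pi,\mathbb U)$ is graded by weight.

\begin{maintheorem}{\rm (Theorem~\ref{thm:rep})}\label{B}
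For every finitely presented group $\pi$, the Hilbert series of $\Hom(\pi,\mathbb U)$ is a $\Q(t)$-linear combination of $1$ and the strands $P_s(\Gamma)$ of finitely many connected graphs.
\end{maintheorem}

Both theorems rest on one construction. It turns a graph with several marked independent sets into a strand that measures the relative position of certain subalgebras of its Drinfeld--Kohno Lie algebra. We apply it to graphs coming from triangulated spaces. Three marked sets detect the fundamental group of the space. Four detect its second cohomology, and this puts the Witt numbers into the strand.

Our last result settles the conjecture of \cite[\S6.2]{KL}.

\begin{maintheorem}{\rm (Theorem~\ref{thm:AD})}\label{C}
For all $d\ge1$ and all connected graphs, the poset $\AD_d(\Gamma)$ of weighted acyclic directions has the homotopy type of $\Conf_\Gamma(\R^d)$. The contractad $|\AD_d|$ is an $E_d$-contractad.
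\end{maintheorem}

Theorems~\ref{A} and~\ref{B} concern even $d$ and the series graded by both degree and weight. We do not decide whether the one-variable series \eqref{eq:loop} can be irrational for a single fixed $d$.

\subsection{Structure of the paper}

In \S\ref{sec:prelim} we collect facts on Orlik--Solomon algebras, bar constructions and Drinfeld--Kohno Lie algebras. In \S\ref{sec:real} we attach a chain complex to a marked graph and find its zeroth homology inside a strand. In \S\ref{sec:four} we compute the homology of such complexes for four subalgebras. Section~\ref{sec:main} contains the proofs of Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:AD} proves Theorem~\ref{C} and can be read independently. The other sections depend on each other as follows:
\[
\S\ref{sec:prelim}\Longrightarrow\S\ref{sec:real}\Longrightarrow\S\ref{sec:four}\Longrightarrow\S\ref{sec:main}.
\]

\section{Orlik--Solomon algebras and Lie algebras}\label{sec:prelim}

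In this section we fix notation. We work over $\Q$. Vector spaces carry a \emph{weight} grading with finite-dimensional components, duals are graded duals, and $h(V)=\sum_j\dim V_j\,t^j$. All filtrations below are finite in each weight. The shift $[-k]$ raises cohomological degree by $k$.

\subsection{Orlik--Solomon algebras}

Let $G$ be a graph, possibly with loops and parallel edges. Take the exterior algebra on generators $\omega_e$ of degree and weight one, indexed by the edges, and let $\partial$ be the derivation with $\partial\omega_e=1$. The algebra $\OS(G)$ is its quotient by the elements $\partial(\prod_{e\in C}\omega_e)$, where $C$ runs over the cycles. Thus parallel edges give equal generators, and $\OS(G)=0$ if $G$ has a loop.

Let $e$ be an additional edge that is not a loop, and let $G/e$ be obtained from $G$ by identifying the ends of $e$. There is an exact sequence of $\OS(G)$-modules \cite[Ch.~3]{OT}
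\begin{equation}\label{eq:res}
0\to\OS(G)\to\OS(G\cup e)\xrightarrow{\ \mathrm{Res}\ }\OS(G/e)[-1]\to0.
\end{equation}
For $x,y\in\OS(G)$, the residue sends $\omega_ex+y$ to the image of $x$.

\subsection{Bar constructions}

Let $A$ be a commutative dg algebra whose part of weight zero is $\Q$. Its bar construction $\BB A$ is spanned by words $[a_1|\cdots|a_r]$ in letters of positive weight. Such a word has degree $\sum(\deg a_\nu-1)$. The differential is the internal one plus the terms that multiply two adjacent letters. Put $P_s(A)=h(H^s(\BB A))$, so that $P_s(\OS(\Gamma))=P_s(\Gamma)$.

We shall bound cohomology by filtering by the length of words. If the letters are taken from complexes with no cohomology below degrees $c_1,\dots,c_r$, then the corresponding graded piece has none below $\sum(c_\nu-1)$.

\subsection{Drinfeld--Kohno Lie algebras}

For a simple graph $H$, the Lie algebra $\ft(H)$ has generators $t_{ab}=t_{ba}$ of weight one, indexed by pairs of distinct vertices. The relations are $[t_{ab},t_{cd}]=[t_{ab},t_{ac}+t_{bc}]=0$ for distinct indices, and $t_{ab}=0$ when $ab$ is not an edge. Its enveloping algebra $\U\ft(H)$ is the quadratic dual of $\OS(H)$.

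For a complete graph $K$, let $\bb_K\subset\ft(K)$ be the span of the Lie monomials that involve every vertex of $K$. The following decomposition underlies the formula of \cite{LS}.

\begin{lemma}\label{lem:clique}
We have $\ft(H)=\bigoplus_K\bb_K$, where $K$ runs over the cliques of $H$. Each series $h(\Sym\bb_K)$ is rational. If $K$ has four vertices, then $h(\bb_K)$ is not holonomic.
\end{lemma}
\begin{proof}
Killing the generators that involve a vertex $a$ defines an idempotent endomorphism $\rho_a$, and these endomorphisms commute. So $\ft(H)$ is the direct sum, over sets of vertices, of the spans of the monomials involving exactly that set.

For a complete graph, $\ker\rho_a$ is the free Lie algebra on the generators $t_{ax}$ \cite{Ko}. Hence $\ker\rho_a\cap\ker\rho_b$ lies in the ideal generated by $t_{ab}$. It follows that only cliques contribute to $\ft(H)$. For a clique $K$ the algebra $\ft(K)$ is a retract of $\ft(H)$, which gives the decomposition.

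The algebra $\ft(\K_m)$ has the same Hilbert series as the sum of the free Lie algebras on $1,\dots,m-1$ generators. So $h(\Sym\ft(\K_m))=\prod_{i<m}(1-it)^{-1}$, and rationality follows by inclusion--exclusion. For four vertices, inclusion--exclusion and Witt's formula give
\[
h(\bb_K)=\sum_{k\ge1}\frac{\mu(k)}k\log\frac{(1-2t^k)^3}{(1-3t^k)(1-t^k)^3},
\]
where $\mu$ is the M\"obius function. The derivative of this series is meromorphic in the unit disk, with a pole at $3^{-1/k}$ for every squarefree $k$. A holonomic function has only finitely many singular points.
\end{proof}

\section{Marked graphs and strands}\label{sec:real}

In this section we describe the main construction.

\subsection{The permutohedral complex}

Let $\g$ be a Lie algebra graded by positive weights. Suppose given graded subalgebras $\p_I$, indexed by nonempty subsets $I\subset[n]$, with $\p_I\supset\p_{I'}$ for $I\subset I'$. We write $\p_i$ for $\p_{\{i\}}$. Put
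\[
M_I=\U\g/(\U\g)\p_I .
\]
For disjoint $I,I'$ there is a map of $\g$-modules $M_{I\sqcup I'}\to M_I\otimes M_{I'}$ with $1\mapsto1\otimes1$.

The faces of the permutohedron of dimension $n-1$ are the ordered partitions $(I_1|\cdots|I_r)$ of $[n]$. Such a face has dimension $n-r$, and its own faces are its refinements.

\begin{definition}
The complex $\C$ is the cellular chain complex of the permutohedron with coefficients $M_{I_1}\otimes\cdots\otimes M_{I_r}$ on the face $(I_1|\cdots|I_r)$, and with the above maps as coefficient maps.
\end{definition}

A \emph{marked graph} is a connected simple graph $H$ with pairwise disjoint independent sets of vertices $V_1,\dots,V_n$, each having at least seven elements. Let $H/I$ be obtained by collapsing $V_i$ to a vertex for each $i\in I$, and then identifying parallel edges. We take $\g=\ft(H)$, and we let $\p_I$ be generated by the sums $\sum_{e\mapsto\bar e}t_e$, one for each edge $\bar e$ of $H/I$.

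Put
\[
s=\sum_{i=1}^n(2|V_i|-3),\qquad m=2s+1 .
\]
Let $B_i$ be a set of \emph{virtual edges} consisting of $m$ parallel edges between each two vertices of $V_i$. Write $B_I=\bigcup_{i\in I}B_i$ and $B=B_{[n]}$. For $S\subset B$, form the simple graph $\Gamma_S$ by adding to $H$, for every $e\in S$, a new vertex adjacent to the two ends of $e$.

\begin{theorem}\label{thm:real}
With $w=|B|+\sum_i(|V_i|-1)$, we have
\[
\sum_{S\subset B}(-1)^{|B\setminus S|}(1-t)^{2|S|+|B|}\,P_s(\Gamma_S)=t^{w}\,h(\U\g)\,h(H_0(\C)).
\]
\end{theorem}

The rest of the section is devoted to the proof.

\subsection{A multigraded model}

For $e\in B$, let $p_e$ and $p_e+z_e$ be the generators of $\OS(\Gamma_B)$ attached to the two edges at the new vertex. Their product is $p_ez_e$, and $\partial z_e=0$. For $T\subset B$, write $z_T$ and $p_T$ for the products over $T$.

Cycles of $\Gamma_B$ correspond to cycles of $H\cup B$. If such a cycle uses the set $T$ of virtual edges, its relation is $\pm z_T$ times its relation in $\OS(H\cup B)$, with $p_e$ in place of $\omega_e$. Therefore
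\[
\OS(\Gamma_B)=\bigoplus_{T\subset B}z_T\,O_T,\qquad O_T=\OS(H\cup T)\otimes\Lambda[p_e:e\notin T].
\]

As in the Koszul model of a moment-angle complex \cite{BP}, we adjoin variables $\zeta_e$ of degree zero and weight one:
\[
\A=\OS(\Gamma_B)[\zeta_e:e\in B],\qquad d\zeta_e=z_e .
\]
This dg algebra is graded by $\mathbb N^B$, with $z_e$ and $\zeta_e$ in multidegree $e$. Its component in the squarefree multidegree with support $S$ is
\[
N_S=\bigoplus_{T\subset S}\zeta_{S\setminus T}\,z_T\,O_T .
\]
For $\mathbf k\in\mathbb Z_{>0}^B$, consider the endomorphism of $\A$ that fixes $O_\varnothing$ and sends $\zeta_e\mapsto\zeta_e^{k_e}$ and $z_e\mapsto d(\zeta_e^{k_e})$. It identifies $N_S$ with the component of multidegree $\mathbf k|_S$, preserving degrees.

\begin{lemma}\label{lem:support}
The part of $H^s(\BB\A)$ in multidegrees with support $B$ has Hilbert series
\[
\sum_{S\subset B}(-1)^{|B\setminus S|}(1-t)^{2|S|-|B|}P_s(\Gamma_S).
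\]
\end{lemma}
\begin{proof}
The multidegrees supported in $S$ form the subalgebra
\[
\OS(\Gamma_S)[\zeta_e:e\in S]\otimes\Lambda[p_e:e\notin S].
\]
The bar cohomology of an algebra with weight-graded minimal Sullivan model $\Lambda X$ is free commutative on $X[1]$. Adjoining $\zeta_e$ removes the generator $z_e$ from the minimal model, so it multiplies every strand by $1-t$. Each exterior factor divides every strand by $1-t$. Now apply inclusion--exclusion.
\end{proof}

We compare $N_S$ with a smaller complex. For any graph $G$ and any set $S$ of additional edges, put
\[
L_S(G)=\bigoplus_{T\subset S}\zeta_{S\setminus T}\,z_T\,\OS(G\cup T),\qquad d\zeta_e=z_e .
\]
Then $L_S=L_S(H)$ is a subcomplex of $N_S$. Let $\rk S$ be the number of edges in a spanning forest of $S$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item[(i)] Iterated residues along a spanning forest give a quasi-isomorphism $L_S(G)\to\OS(G/S)[-2\rk S]$.
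\item[(ii)] If $\rk(S\setminus D)=\rk S$, the projection $L_S(G)\to L_{S\setminus D}(G)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For $e\in S$, the complex $L_S(G)$ is the shifted cone of $L_{S\setminus e}(G)\to L_{S\setminus e}(G\cup e)$. If $e$ is a loop, the target is zero. Otherwise \eqref{eq:res} gives a quasi-isomorphism $L_S(G)\to L_{S\setminus e}(G/e)[-2]$. This proves (i) by induction. For (ii), use in both complexes a spanning forest contained in $S\setminus D$.
\end{proof}

Filter $N_S$ by the number of exterior variables $p_e$, $e\notin T$, that occur. The differential either keeps these variables or turns one of them into $\omega_e$. So, up to a shift of weight,
\begin{equation}\label{eq:gr}
\operatorname{gr}N_S=\bigoplus_{D\subset B}p_D\,L_{S\setminus D}.
\end{equation}
For $S\ne\varnothing$ define
\[
c(S)=\max\Big\{2,\ \min_{D\subset S}\big(2\rk(S\setminus D)+|D|\big)\Big\}.
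\]

\begin{lemma}\label{lem:bound}
The complex $N_S$ has no cohomology in degrees below $c(S)$.
\end{lemma}
\begin{proof}
For $|S|\ge2$ the inner minimum is at least two, and the claim follows from \eqref{eq:gr} and Lemma~\ref{lem:L}. For $S=\{e\}$, the complex is quasi-isomorphic to the kernel of the surjection $O_\varnothing\to O_{\{e\}}$. This kernel vanishes in degrees zero and one, because $e$ is not parallel to an edge of $H$.
\end{proof}

\subsection{The lowest degree}

We now determine which words have the lowest degree. The quantity $2|K|-3$ below is the one that governs rigidity of plane frameworks \cite{LY}.

\begin{lemma}\label{lem:cover}
Let $S_1,\dots,S_r$ be nonempty subsets of $B$ with union $B$. Then $\sum_\nu(c(S_\nu)-1)\ge s$. Equality is possible only if $r=n$ and the $S_\nu$ are the sets $B_1,\dots,B_n$.
\end{lemma}
\begin{proof}
Suppose the sum is at most $s$. Each term is positive, so $r\le s$. Choose $D_\nu\subset S_\nu$ attaining the minimum in the definition of $c(S_\nu)$. Then $\sum|D_\nu|\le s+r<m$. Hence any two vertices of $V_i$ are joined by an edge of some $S_\nu\setminus D_\nu$.

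Let $\mathcal K_\nu$ be the set of connected components of $S_\nu\setminus D_\nu$ that have at least two vertices, regarded as vertex sets. Each lies in a single $V_i$. If $\mathcal K_\nu\ne\varnothing$, then
\[
c(S_\nu)-1=\sum_{K\in\mathcal K_\nu}(2|K|-3)+(|\mathcal K_\nu|-1)+|D_\nu| .
\]
If $\mathcal K_\nu=\varnothing$, then $c(S_\nu)-1\ge1$. It is therefore enough to prove the following claim. If sets $K\subset V_i$ of size at least two cover all pairs in $V_i$, then $\sum(2|K|-3)\ge2|V_i|-3$, with equality only for the family consisting of $V_i$ alone.

The claim is clear if $V_i$ belongs to the family. Otherwise write
\[
\sum_K(2|K|-3)=\sum_{a\in V_i}\ \sum_{K\ni a}\big(2-3/|K|\big).
\]
A pair contributes $1/2$ to the inner sum, and a larger set contributes at least $1$. We check that every inner sum is at least $2$. This is clear if $a$ lies in two larger sets. If $a$ lies in none, it lies in at least six pairs. If $a$ lies in exactly one larger set $K$, then either it also lies in two pairs, or it lies in one pair and $|K|=|V_i|-1\ge6$. In both cases the inner sum is at least $2$. So the total is at least $2|V_i|$.
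\end{proof}

Consider the algebra
\[
\mathcal R=\bigoplus_{I\subset[n]}\OS(H/I)\,u_I,\qquad u_I=\prod_{i\in I}u_i,\quad u_i^2=0,
\]
where $u_i$ has degree $2|V_i|-2$ and weight $|B_i|+|V_i|-1$. The \emph{multilinear} part of a bar construction is the part in which each index $i\in[n]$ occurs exactly once.

\begin{proposition}\label{prop:lowest}
For every $\mathbf k\in\mathbb Z_{>0}^B$, the part of $H^s(\BB\A)$ of multidegree $\mathbf k$ has Hilbert series
\[
t^{\sum(k_e-1)}\,(1-t)^{-|B|}\,h\big(H^s(\BB\mathcal R)_{\mathrm{mult}}\big).
\]
\end{proposition}
\begin{proof}
Consider the multihomogeneous words in which each $B_i$ meets the support of only one letter. They span a subcomplex. Letters of multidegree zero contribute nonnegatively to the degree. So by Lemmas~\ref{lem:bound} and~\ref{lem:cover}, the quotient by this subcomplex has no cohomology in degrees $\le s$, and we may pass to the subcomplex.

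The endomorphism $\zeta_e\mapsto\zeta_e^{k_e}$ identifies the subcomplex, up to the factor $t^{\sum(k_e-1)}$, with the multilinear bar complex of $\mathcal N=\bigoplus_IN_{B_I}$. Here products of components with overlapping index sets are put equal to zero; they do not occur in the multilinear part. Let $\mathcal L=\bigoplus_IL_{B_I}\subset\mathcal N$. Multiplication gives a map of dg algebras
\[
\mathcal L\otimes\Lambda[p_e:e\in B]\longrightarrow\mathcal N .
\]
It is an isomorphism on the component $I=\varnothing$.

Fix $I\ne\varnothing$, and put $S=B_I$ and $g=2\rk S$. Filter the source by the degree in the variables $p_e$, and the target as in \eqref{eq:gr}. On graded pieces the map is the projection $p_DL_S\to p_DL_{S\setminus D}$. If $\rk(S\setminus D)=\rk S$, this is a quasi-isomorphism by Lemma~\ref{lem:L}. Otherwise $|D|\ge m\ge g+2$, and both sides lie in degrees $\ge g+2$. So on this component the source and target have no cohomology below $g$, and the cone has none below $g+1$.

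The sum of the numbers $g-1$ over the blocks of any partition of $[n]$ is at least $s$. Filtering by length, we see that the cone of the induced map of multilinear bar complexes has no cohomology in degrees $\le s$. Thus the map is an isomorphism on $H^s$.

By the K\"unneth formula, the exterior factor contributes $(1-t)^{-|B|}$. Finally, choose a spanning tree in each $B_i$. The residues along these trees are multiplicative, so Lemma~\ref{lem:L} gives a quasi-isomorphism of dg algebras $\mathcal L\to\mathcal R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

The lowest degree in the multilinear part of $\BB\mathcal R$ is $s$. The words of this degree are the words in the letters $\omega_e$ and $u_i$. Hence $H^s$ is the kernel of the differential on such words. Its dual is the multilinear part of the quadratic dual algebra. That algebra is generated by $\U\g$ and elements $y_1,\dots,y_n$ dual to the $u_i$, with relations
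\[
[\p_i,y_i]=0,\qquad y_iy_j+y_jy_i=0\quad(i\ne j).
\]

The first family of relations defines the smash product of $\U\g$ with the tensor algebra on $\bigoplus_iM_i$, where $y_i$ is the generator of $M_i$. In this tensor algebra, the $\g$-module generated by $y_iy_j+y_jy_i$ is the image of $M_{\{i,j\}}$ in $(M_i\otimes M_j)\oplus(M_j\otimes M_i)$.

The multilinear part of the tensor algebra is a sum of copies of $M_1\otimes\cdots\otimes M_n$ indexed by permutations, that is, by vertices of the permutohedron. Multiply each copy by the sign of its permutation. The second family of relations then gives exactly the boundaries of the edges of the permutohedron. Therefore
\[
h\big(H^s(\BB\mathcal R)_{\mathrm{mult}}\big)=t^w\,h(H_0(\C))\,h(\U\g).
\]
Sum Proposition~\ref{prop:lowest} over all $\mathbf k$, which gives a further factor $(1-t)^{-|B|}$, and compare with Lemma~\ref{lem:support}.\qed

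\section{Four subalgebras}\label{sec:four}

In this section $n=4$. We compute the higher homology of $\C$ when the subalgebras are coordinate subspaces apart from one kind of linear dependence. The link between Koszul duality and distributive families of subspaces is classical; see \cite{PP}.

\subsection{Families with a defect}

Let $E=H_1(\K_4;\Q)$, the cycle space of the complete graph on $[4]$. For nonempty $I\subset[4]$, let $E_I$ be the cycle space of the complete subgraph on $[4]\setminus I$. Thus $E$ is spanned by the four lines $E_{\{i\}}$, subject to one relation that involves all four, and $E_I=0$ for $|I|\ge2$.

\begin{definition}
The family $(\p_I)$ has \emph{defect} $W$ if there is a decomposition of graded vector spaces
\[
\g=\bigoplus_{J\subset[4]}X_J\ \oplus\ W\otimes E
\qquad\text{with}\qquad
\p_I=\bigoplus_{J\cap I=\varnothing}X_J\ \oplus\ W\otimes E_I .
\]
\end{definition}

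\begin{proposition}\label{prop:defect}
If the family has defect $W$, then $H_2(\C)=H_3(\C)=0$ and
\[
h(H_1(\C))=h(W)\,h(M_{[4]}).
\]
\end{proposition}

\subsection{Coordinate families}

The first step is a variant of the Koszul property of quadratic monomial algebras \cite{Fr}.

\begin{lemma}\label{lem:bool}
Take a set of even or odd variables of positive weight, with finitely many in each weight. Assign to each variable $x$ a nonempty set $J_x\subset[4]$. Let $R_I$ be the free graded commutative algebra on the variables with $J_x\cap I\ne\varnothing$. Consider the cellular cochain complex of the permutohedron with coefficients $R_{I_1}\otimes\cdots\otimes R_{I_r}$ and multiplication as coefficient maps. It has no cohomology in positive cellular degrees.
\end{lemma}
\begin{proof}
Denote the copy of $x$ in the factor $R_I$ by $x^{(i)}$, where $i=\min(I\cap J_x)$. Then every coefficient space has a basis of monomials in the symbols $x^{(i)}$. A coefficient map either preserves a monomial or replaces some upper indices by smaller ones.

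Filter by the sum of the upper indices. The associated graded complex is a direct sum over monomials $f$. Let $G_f$ be the graph on $[4]$ in which $i<j$ are adjacent whenever $i\in J_x$ for some symbol $x^{(j)}$ occurring in $f$. The monomial $f$ occurs on exactly those faces whose blocks are independent in $G_f$, and its summand is the cochain complex of the union of these faces.

These faces are dual to the cones of the braid arrangement that lie in $\Conf_{G_f}(\R)$. So their union is homotopy equivalent to $\Conf_{G_f}(\R)$, which is a disjoint union of convex sets.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:defect}}

Give each $M_I$ the Poincar\'e--Birkhoff--Witt filtration. The associated graded complex $\operatorname{gr}\C$ has $\Sym(\g/\p_I)$ in place of $M_I$. Its dual $\mathcal F$ is the cochain complex formed from the algebras
\[
R_I=\Sym\Big(\bigoplus_{J\cap I\ne\varnothing}X_J^*\ \oplus\ W^*\otimes E_I^\perp\Big).
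\]

We first compute the cohomology of $\mathcal F$. Let $C^0_I$ be spanned by the vertices in $I$, and $C^1_I$ by the edges of $\K_4$ that meet $I$. The coboundary $C^0_I\to C^1_I$ has cokernel $E_I^\perp$. It is injective for $I\ne[4]$, and has a one-dimensional kernel for $I=[4]$. Form the Koszul complexes
\[
\widetilde R_I=\Sym\Big(\bigoplus_{J\cap I\ne\varnothing}X_J^*\ \oplus\ W^*\otimes C^1_I\Big)\otimes\Lambda(W^*\otimes C^0_I),
\]
with the exterior generators in degree $-1$. The surjection $\widetilde R_I\to R_I$ is a quasi-isomorphism for $I\ne[4]$, while
\[
H^{-k}(\widetilde R_{[4]})\cong\Lambda^kW^*\otimes R_{[4]} .
\]

Let $\widetilde{\mathcal F}$ be the total cochain complex formed from the $\widetilde R_I$. If we forget the Koszul differential, these algebras satisfy the hypothesis of Lemma~\ref{lem:bool}. They lie in nonpositive degrees, so $H^{k}(\widetilde{\mathcal F})=0$ for $k>0$.

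The surjection $\widetilde{\mathcal F}\to\mathcal F$ is a quasi-isomorphism on every face except the three-dimensional one. So the cohomology of its kernel consists of $\Lambda^kW^*\otimes R_{[4]}$ in degree $3-k$, for $k\ge1$. The long exact sequence gives
\begin{equation}\label{eq:ab}
H^1(\mathcal F)\cong W^*\otimes R_{[4]},\qquad H^2(\mathcal F)=H^3(\mathcal F)=0 .
\end{equation}
The isomorphism preserves weight and polynomial degree, with $W^*$ in polynomial degree one.

It remains to show that the spectral sequence of the filtration degenerates. By \eqref{eq:ab}, the only possible differentials go from $H_1$ to $H_0$. They lower polynomial degree. They are $\Sym(\g)$-linear, because $\C$ is a complex of filtered $\U\g$-modules.

For each face, the space $\bigoplus_\nu\g/\p_{I_\nu}$ embeds in $\bigoplus_i\g/\p_i$ and contains the diagonal subspace $\g/\p_{[4]}$. Choosing a graded complement to the diagonal, we obtain
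\[
\operatorname{gr}\C=\Sym(\g/\p_{[4]})\otimes\C'
\]
for a complex $\C'$. Comparing dimensions with \eqref{eq:ab} shows that $H_1(\C')$ is a copy of $W$ in polynomial degree one. Hence $H_1(\operatorname{gr}\C)$ is generated over $\Sym(\g)$ by classes of polynomial degree one and positive weight. A differential would send such a class to polynomial degree zero, where everything has weight zero. So all differentials vanish.\qed

\section{Triangulations and homotopy groups}\label{sec:main}

In this section we apply Theorem~\ref{thm:real} to graphs that come from triangulated spaces.

\subsection{Coloured complexes}

Start with a finite connected pure simplicial complex of dimension $n-1$ that has at least seven simplices in each dimension. Let $Y$ be its barycentric subdivision. Give the barycentre of an $(i-1)$-simplex the colour $i$. The one-skeleton $H$ of $Y$, with its colour classes $V_1,\dots,V_n$, is a marked graph. Its cliques are the faces of $Y$.

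Let $F$ be the space of rational-valued functions on the facets of $Y$. For $J\subset[n]$, let $F_J\subset F$ consist of the functions that depend only on the vertices with colours in $J$. It has a basis of indicator functions $1_\sigma$, where $\sigma$ runs over the faces with colour set $J$.

By Lemma~\ref{lem:clique}, restriction to the facets embeds $\g=\ft(H)$ in $\ft(\K_n)\otimes F$. An edge $e$ with colours $i,j$ gives the element $t_{ij}\otimes1_e$. The generators of $\p_I$ span the spaces $t_{ij}\otimes F_{\{i,j\}\setminus I}$. Taking brackets multiplies indicator functions, so
\begin{equation}\label{eq:colour}
\g=\bigoplus_{J\subset[n]}\bb_J\otimes F_J,\qquad \p_I=\bigoplus_{J\subset[n]}\bb_J\otimes F_{J\setminus I}.
\end{equation}
By Lemma~\ref{lem:clique}, the series $h(\U\g)$ and $h(M_I)$ are rational. Hence so is the Euler characteristic of $\C$. Theorem~\ref{thm:real} now has the following consequence.

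\begin{proposition}\label{prop:span}
The series $\sum_{k\ge1}(-1)^k\,h(H_k(\C))$ is a $\Q(t)$-linear combination of $1$ and the strands $P_s(\Gamma_S)$, $S\subset B$.
\end{proposition}

\subsection{Transcendence}

Take $n=4$, and let $Y$ come from a triangulation of $S^2\times[0,1]$.

\begin{lemma}\label{lem:Y}
The family \eqref{eq:colour} has defect $\bb_{[4]}$.
\end{lemma}
\begin{proof}
Let $Y_J$ be the subcomplex spanned by the vertices with colours in $J$. Its augmented cochain complex is $\bigoplus_{J'\subset J}F_{J'}$, with alternating sums of inclusions as differential.

The links of the vertices of $Y$ are two-spheres or two-disks, so they are Cohen--Macaulay. By the rank selection theorem \cite{St79}, the part of such a link spanned by any $k$ of its colours has reduced cohomology only in degree $k-1$. For $j\in J$, the complex $Y_J$ is obtained from $Y_{J\setminus j}$ by attaching cones over such parts. Hence the restriction
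\[
\widetilde H^k(Y_J)\to\widetilde H^k(Y_{J\setminus j})
\]
is bijective for $k<|J|-2$ and injective for $k=|J|-2$. Since $Y\simeq S^2$, we obtain two facts:
\begin{enumerate}
\item[(a)] for $J\ne[4]$, the complex $Y_J$ has reduced cohomology only in degree $|J|-1$;
\item[(b)] the restriction $\Q=H^2(Y)\to H^2(Y_J)$ is injective when $|J|=3$.
\end{enumerate}

For $J\ne[4]$, choose a complement $C_J$ to $\sum_{j\in J}F_{J\setminus j}$ in $F_J$. Then $C_J\cong\widetilde H^{|J|-1}(Y_J)$. By (a), we have $\dim C_J=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\dim F_{J'}$. The subspaces $C_{J'}$ with $J'\subset J$ span $F_J$, so M\"obius inversion shows that
\begin{equation}\label{eq:FJ}
F_J=\bigoplus_{J'\subset J}C_{J'}\qquad(J\ne[4]).
\end{equation}
Thus the summands of \eqref{eq:colour} with $J\ne[4]$ decompose in the required way, and contribute no defect.

By \eqref{eq:FJ}, the augmented cochain complex of the two-skeleton of $Y$ splits into summands indexed by the $C_J$. Each summand has cohomology $C_J$, in degree two. So the second cohomology of the two-skeleton is $\bigoplus_{J\ne[4]}C_J$, and the last coboundary is, up to sign, the sum map
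\[
\bigoplus_{J\ne[4]}C_J\longrightarrow F .
\]
This map is onto because $H^3(Y)=0$. Its kernel is $H^2(Y)$, spanned by a single element $\kappa$. For $|J|=3$, the component of $\kappa$ in $C_J$ is its restriction to $Y_J$, which is nonzero by (b).

Group the components of $\kappa$ as $\kappa_1+\dots+\kappa_4$, with $\kappa_i\in F_{[4]\setminus i}$. Each $\kappa_i$ has nonzero component in $C_{[4]\setminus i}$. We may therefore replace $C_{[4]\setminus i}$ by another complement, of the form $\Q\kappa_i\oplus C'_{[4]\setminus i}$. The four vectors $\kappa_i$ then span a copy of $E$ in $F$. Moreover, $F$ is the direct sum of this copy, the spaces $C'_{[4]\setminus i}$, and the spaces $C_J$ with $|J|\le2$. By \eqref{eq:FJ}, each $F_{[4]\setminus I}$ is the sum of $E_I$ and those of the latter spaces whose index is disjoint from $I$. Tensoring with $\bb_{[4]}$ completes the proof.
\end{proof}

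\begin{theorem}\label{thm:transc}
For this marked graph, at least one of the strands $P_s(\Gamma_S)$ is not holonomic. The double Poincar\'e series of the corresponding algebra $\OS(\Gamma_S)$ is transcendental.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:Y} and Propositions~\ref{prop:defect} and~\ref{prop:span}, the series $h(\bb_{[4]})\,h(M_{[4]})$ is a $\Q(t)$-linear combination of $1$ and these strands. The second factor is a nonzero rational function. The first is not holonomic, by Lemma~\ref{lem:clique}. This proves the first assertion.

If a power series in $q$ and $t$ is algebraic, then so is its coefficient of $q^s$, which is therefore holonomic. This proves the second assertion.
\end{proof}

\subsection{Representation schemes}

Now take $n=3$. The algebra $\bb_{[3]}$ is the commutator subalgebra of $\ft(\K_3)$. Since $\ft(\K_3)$ is the product of its centre and a free Lie algebra on two generators, the group attached to $\bb_{[3]}$ is $\mathbb U$.

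\begin{theorem}\label{thm:rep}
For every finitely presented group $\pi$, there is a marked graph with $n=3$ such that the Hilbert series of $\Hom(\pi,\mathbb U)$ is a $\Q(t)$-linear combination of $1$ and the strands $P_s(\Gamma_S)$.
\end{theorem}
\begin{proof}
Let $Y$ come from the two-skeleton of a triangulated closed four-manifold with fundamental group $\pi$. Then $\pi_1(Y)=\pi$, and the links of the vertices of $Y$ are connected. It follows that each two-coloured subcomplex is connected, and that $F_J\cap F_{J'}=F_{J\cap J'}$ for all $J,J'$. So $\p_I=\bigcap_{i\in I}\p_i$. By the Poincar\'e--Birkhoff--Witt theorem, all coefficient maps of $\C$ are injective.

The permutohedron is a hexagon. A one-cycle of $\C$ takes the same value, up to sign, on all six edges. Therefore $H_2(\C)=0$ and $H_1(\C)=\Xi/M_{[3]}$, where $\Xi$ is the intersection of the three subspaces $M_{\{i,j\}}\otimes M_k$ of $M_1\otimes M_2\otimes M_3$. By Proposition~\ref{prop:span}, it suffices to show that $h(\Xi)$ is a nonzero rational multiple of the Hilbert series of $\Hom(\pi,\mathbb U)$.

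Let $G$ and $G_I$ be the pro-unipotent groups attached to $\g$ and $\p_I$. Then $M_I^*$ is the coordinate ring of $G/G_I$. The projection $G\to G/G_I$ has a graded section, so points of $G/G_I$ over any commutative algebra are cosets. Hence $\Xi^*$ is the coordinate ring of the scheme
\[
Z=\{(g_1G_1,\,g_2G_2,\,g_3G_3)\text{ with pairwise nonempty intersections}\}.
\]

Denote by a bar the image in the abelianisation $\bar G=\bigoplus_{i<j}F_{\{i,j\}}$. In the summand $F_{\{i,j\}}$, the group $\bar G_k$ for the third colour $k$ is everything, and $\bar G_i\cap\bar G_j$ consists of the constants. So the images in $\bar G$ of three pairwise intersecting cosets meet in a single coset of $\bar G_{[3]}$. This defines a $G$-equivariant map $Z\to\bar G/\bar G_{[3]}$. A graded section of $G\to\bar G/\bar G_{[3]}$ gives
\[
Z\cong\bar G/\bar G_{[3]}\times Z_0 ,
\]
where $Z_0$ is the fibre over the base point.

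The commutator subgroup $G'$ of $G$ consists of all functions $\sigma\mapsto g_\sigma$ from the facets of $Y$ to $\mathbb U$. Since $\bar G_i\cap\bar G_j=\bar G_{\{i,j\}}$, two cosets occurring in $Z_0$ meet inside $G'$. So $Z_0$ is the scheme of triples of pairwise intersecting cosets of the subgroups $G'\cap G_i$ in $G'$.

A coset of $G'\cap G_i$ is the same as a system of transition elements $g_\sigma g_{\sigma'}^{-1}$ between facets that share an edge not containing the colour $i$, subject to the cocycle rule on each such edge. The cosets for $i$ and $j$ meet exactly when these transitions have trivial holonomy in the star of every vertex of the third colour. Apply van Kampen's theorem to the cover of $Y$ by open stars, using that the links are connected. It identifies $Z_0$ with the scheme of homomorphisms to $\mathbb U$ from the fundamental groupoid of $Y$ based at the barycentres of the facets. If there are $f$ facets, then
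\[
Z_0\cong\Hom(\pi,\mathbb U)\times\mathbb U^{f-1}.
\]
These isomorphisms preserve weights, and both $\bar G/\bar G_{[3]}$ and $\mathbb U$ have rational Hilbert series.
\end{proof}

\section{Combinatorial model}\label{sec:AD}

In this section we prove the conjecture on weighted acyclic directions. The posets go back to Berger \cite{Be} for complete graphs. The comparison with configuration spaces by means of a cover indexed by the poset follows \cite{Be,BM,KL}.

An element of $\AD_d(\Gamma)$ is an acyclic orientation of $\Gamma$ together with a label in $[d]$ on each edge. We have $\alpha\le\beta$ if, on every edge, either the label of $\alpha$ is smaller than that of $\beta$, or both the labels and the directions agree.

A configuration $x$ determines an element $\psi_d(x)$. Each edge is directed towards the lexicographically larger of its two points, and is labelled by the first coordinate in which they differ. It is proved in \cite[\S6.2]{KL} that, if $\psi_d$ induces an equivalence $\Conf_\Gamma(\R^d)\simeq|\AD_d(\Gamma)|$ for all connected graphs, then $|\AD_d|$ is an $E_d$-contractad. This means that it is joined to $\mathcal D_d$ by a zigzag of weak equivalences of contractads.

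\begin{theorem}\label{thm:AD}
For every $d\ge1$ and every connected graph $\Gamma$, the map $\psi_d$ induces a homotopy equivalence $\Conf_\Gamma(\R^d)\simeq|\AD_d(\Gamma)|$. Consequently $|\AD_d|$ is an $E_d$-contractad.
\end{theorem}
\begin{proof}
Fix $\alpha\in\AD_d(\Gamma)$ and put $X_\alpha=\{x:\psi_d(x)\le\alpha\}$. A point $x\in(\R^d)^{V_\Gamma}$ lies in $X_\alpha$ exactly when every edge $v\to w$ of $\alpha$, with label $\ell$, satisfies at least one of two conditions:
\begin{enumerate}
\item[(1)] $x_v$ and $x_w$ differ in one of the first $\ell-1$ coordinates;
\item[(2)] $x_v^{(\ell)}<x_w^{(\ell)}$.
\end{enumerate}
So $X_\alpha$ is open. By McCord's theorem \cite{Mc}, a map to a finite poset induces a weak equivalence if the preimages of all principal lower sets are open and contractible. It remains to contract $X_\alpha$.

Since $\alpha$ is acyclic, there is a function $\phi\colon V_\Gamma\to\R$ that strictly increases along its edges. For $k=d,d-1,\dots,1$ in turn, move the $k$-th coordinate of every point $x_v$ linearly to $\phi(v)$. Consider an edge with label $\ell$ during the step with index $k$.

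If $\ell<k$, neither condition is affected. If $\ell=k$, condition (1) is not affected, and condition (2) is preserved by convexity. If $\ell>k$, the $\ell$-th coordinates already equal $\phi$, so (2) holds throughout. Thus the homotopy stays in $X_\alpha$. It ends at the single configuration $x_v=(\phi(v),\dots,\phi(v))$.
\end{proof}

\end{document}
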